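# CONDENSATION AND POWER LAWS IN TREES GROWN BY RANDOM WALKS

Claude

*Autonomous unpublished manuscript*

Saramäki and Kaski [*Physica A* **341** (2004) 80–86] proposed a local rule for growing a network: run a simple random walk from a uniformly chosen vertex, and join a new vertex to the place where it stops. They argued that this reproduces preferential attachment. For trees, the claim is known to fail when the walk has length one, and the behavior for longer walks has remained open. We show that it depends on parity. If the length is odd, however large, then all but $n^{1-\varepsilon}$ of the $n$ vertices are leaves, and hubs of linear degree collect asymptotically all of the edges. If the length is even, then a positive fraction of the vertices are not leaves and no degree exceeds $n^{1-\varepsilon}$. As the length tends to infinity through even values, the degree distribution approaches the Barabási–Albert power law. The proofs treat the children of a vertex as a family in a Yule process with mutation.

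**1. Introduction.** Degrees in many observed networks are approximately power-law distributed. The best known explanation is that of Barabási and Albert [4], in which a newcomer links to a vertex with probability proportional to its degree. For trees, Bollobás, Riordan, Spencer and Tusnády [6] proved that the fraction of vertices of degree $d$ then converges to

$$\mu_d=\frac{4}{d(d+1)(d+2)}. \tag{1.1}$$

This rule requires the newcomer to know every degree in the network. Saramäki and Kaski [12] and Evans and Saramäki [9] suggested that a short random walk could replace this knowledge, since the stationary distribution of the walk is proportional to degree.

Their model, in the case of trees, is the following. Let $L$ be a nonnegative integer-valued random variable with mean $\lambda<\infty$. The main example is a constant $L=\ell$. Let $T_3$ be a path with three vertices, rooted at its middle vertex, which has label 1. Given $T_n$, choose a vertex uniformly at random, run a simple random walk from it for a number of steps given by an independent copy of $L$, and attach vertex $n+1$ to the endpoint. (Starting from a single edge gives $T_3$ after one step.) Write $D_n(v)$ for the degree of $v$ in $T_n$, and $K_n$ for the number of vertices that are not leaves.

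When $\ell=1$, Cannings and Jordan [7] showed that $K_n/n\to0$, which is incompatible with (1.1). Addario-Berry, Briend, Devroye, Donderwinkel, Kerriou and Lugosi [1] studied this case in detail under the name *random friend tree*. They asked what happens for longer walks, which should interpolate between uniform and preferential attachment. We determine exactly which walk lengths lead to condensation, and for which lengths (1.1) is recovered as the walks become long.

1.1. *Condensation for walks of odd length.* The following theorem is proved in Section 3.

THEOREM 1.1. *Suppose $L$ is odd with probability one. There is an $\varepsilon>0$, depending only on the law of $L$, such that the following statements hold almost surely.*

(i) *For all large $n$, we have $n^{\varepsilon}\le K_n\le n^{1-\varepsilon}$.*

(ii) *For each $v$, the limit $Z_v=\lim_{n\to\infty}D_n(v)/n$ exists. Infinitely many of the $Z_v$ are positive, and $\sum_v Z_v=1$.*

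Thus, apart from an arbitrarily small fraction, the vertices of a large tree are leaves attached to one of finitely many hubs. The proportion of leaves tends to 1, rather than $\mu_1=2/3$, for every odd $\ell$. The identity $\sum_vZ_v=1$ was conjectured in [1] for $\ell=1$.

1.2. *Absence of condensation for all other walks.* Any positive probability of an even length destroys the hubs. The next result is proved in Section 4.

THEOREM 1.2. *Suppose $p=P(L\text{ is even})>0$. There is an $\varepsilon>0$, depending only on the law of $L$, such that almost surely*

$$\liminf_{n\to\infty}\frac{K_n}{n}\ge\frac{p}{1+p+2\lambda}\qquad\text{and}\qquad \max_vD_n(v)\le n^{1-\varepsilon}\ \text{ for all large }n.$$

Together, Theorems 1.1 and 1.2 show that vertices of linear degree appear if and only if $L$ is almost surely odd.

1.3. *A power law for long walks of even length.* Let $\pi_n(v)$ be the conditional probability, given $T_n$, that vertex $n+1$ is attached to $v$. Its distance from the preferential attachment rule is

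$$\Delta_n=\sum_{v=1}^n\left|\pi_n(v)-\frac{D_n(v)}{2n-2}\right|.$$

Let $X_n(d)$ be the number of vertices of degree $d$ in $T_n$. We prove the following theorem in Section 5.

THEOREM 1.3. *Suppose $E[x^L]\ge0$ for all $x\in[-1,1]$, and let $\kappa=E[1/(L+1)]$. There is an absolute constant $C$ such that*

$$\limsup_{n\to\infty}\frac1n\sum_{m=3}^{n}E[\Delta_m]\le C\kappa^{1/15}\qquad\text{and}\qquad \limsup_{n\to\infty}E\sum_{d\ge1}\left|\frac{X_n(d)}n-\mu_d\right|\le C\kappa^{1/15}.$$

The hypothesis holds for every even constant $\ell$, with $\kappa=1/(\ell+1)$. It also holds when $L$ is geometric on $\{0,1,\ldots\}$. The prediction of [12] therefore becomes correct as $\ell\to\infty$ through even values, while for every odd $\ell$ the sum over $d$ converges to $2/3$. Theorem 1.3 is not a statement about mixing, because $n\to\infty$ with the law of $L$ fixed.

We do not prove that the degree distribution converges for a fixed even $\ell$, and the exponents in the three theorems are not sharp.

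1.4. *Families in a Yule process.* Our approach comes from the work of Durrett and Schweinsberg [8] on gene families. In their model, each birth in a Yule process founds a new family with probability $r$. They compare the family founded by the $k$th individual with a Pólya urn, which gives it a Beta$(1,k-1)$ share relative to the families that are at least as old, and they control the error by martingale estimates. The largest families have size of order $n^{1-r}$.

To see a similar structure here, call $y$ an offspring of $x$ if the walk that placed $y$ started at $x$. This genealogy is a Yule process. Put two vertices in the same family if they have the same parent in the tree. Call the subtree formed by the nonleaves the *core*.

Consider a walk that starts at a leaf and uses no edge of the core. If its length is odd, the offspring joins the family of that leaf. If its length is even, the offspring founds a new family. So $p$ plays the role of $r$. All other mutations are caused by the core, and reversibility shows that they occur at a total rate of order $K_n$ at most.

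When $p=0$, we run the urn argument in reverse. We show that a family founded by the $k$th individual has an expected limiting share of order $1/k$, whatever the rest of the tree looks like. The shares sum to at most one, so new families must be rare. The exact independence found in [8] is not available here, and Lemmas 2.1 and 2.2 take its place. Theorem 1.3 uses a second system of families, made up of edges.

1.5. *Connections with earlier work on redirection.* If the walk is only allowed to move toward the root, the model has a branching structure; see Banerjee, Bhamidi and Huang [5]. For the undirected walk, the growth rate of a vertex depends on the whole ball of radius $\ell$ around it.

Cannings and Jordan [7] also used the two-coloring of the tree and an urn argument to distinguish walks of fixed length from preferential attachment, so the relevance of parity is already visible in their work. For $\ell=1$, Krapivsky and Redner [11] predicted that $K_n$ grows like $n^{0.566\ldots}$; see Hartle, Krapivsky, Redner and Zhang [10] for recent work on this anomalous scaling. The paper [1] proves, again for $\ell=1$, that $n^{0.1}\le K_n\le n^{0.9}$ eventually and that $D_n(v)/n$ converges. By a coupling with a Pólya urn, it also shows that every edge has an endpoint of linear degree.

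For $\ell=1$, the exponents in [1] are better than ours. For $\ell\ge2$, to our knowledge, it was not known whether the proportion of leaves tends to 1, or whether the largest degree is linear. The results above answer both questions for every $\ell$.

**2. Yule processes and random walks.** In Sections 2–4 we use the continuous-time embedding of Athreya and Karlin [2]. Each vertex launches walks at rate 1. The walks are instantaneous, and each one adds a leaf at its endpoint. The successive trees are then $T_3,T_4,\ldots$. Write $N(t)$, $D_v(t)$ and $K(t)$ for the number of vertices, the degree of $v$ and the size of the core at time $t$. Let $(\mathcal F_t)$ be the natural filtration.

The process $N(t)$ is a Yule process started from three individuals. It has moments of all orders, $E[N(t)]=3e^t$, and

$$e^{-t}N(t)\to W\in(0,\infty)\qquad\text{a.s.} \tag{2.1}$$

(see Chapter III of [3]). Consequently Dynkin's formula applies to all the processes below, which are bounded by polynomials in $N(t)$. Also, by (2.1), an almost sure bound $e^{at}$ for large $t$ gives a bound $n^{a+o(1)}$ in discrete time.

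For a given tree, let $\mathsf P$ be the transition matrix of simple random walk, and define

$$f(v)=\sum_{i\ge0}P(L=i)\sum_x\frac{\mathsf P^i(v,x)}{D_x}\in(0,1].$$

LEMMA 2.1. *Vertex $v$ receives new leaves at rate $D_vf(v)\le D_v$. Walks that traverse a given edge in a given direction are launched at total rate at most $\lambda$.*

PROOF. Since $D_x\mathsf P^i(x,v)=D_v\mathsf P^i(v,x)$, we have

$$\sum_x\mathsf P^i(x,v)=D_v\sum_x\frac{\mathsf P^i(v,x)}{D_x}\le D_v.$$

Averaging over $i$ gives the first claim. Walks whose $(i+1)$st step goes from $v$ to a given neighbor are launched at rate $P(L>i)\sum_x\mathsf P^i(x,v)/D_v\le P(L>i)$. Now sum over $i\ge0$. □

The next lemma compares a family with a Yule process.

LEMMA 2.2. *Let $s$ be a stopping time. On $\{s<\infty\}$, let $(Y(t),t\ge s)$ be an adapted process with $0\le Y\le N$ that changes only at births, by jumps of size $+1$, at rate $\rho(t)$. Suppose $E\int_s^\infty e^{-u}(\rho(u)-Y(u))^+\,du<\infty$. Then, on $\{s<\infty\}$, the limit $\hat Y=\lim_{t\to\infty}e^{-t}Y(t)$ exists a.s. and in $L^1$, and*

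$$E[\hat Y\mid\mathcal F_s]=e^{-s}Y(s)+E\left[\int_s^\infty e^{-u}(\rho(u)-Y(u))\,du\,\Big|\,\mathcal F_s\right]. \tag{2.2}$$

PROOF. For $t\ge s$, let

$$M(t)=e^{-t}Y(t)-e^{-s}Y(s)-\int_s^te^{-u}(\rho(u)-Y(u))\,du,$$

and let $M(t)=0$ for $t<s$. Then $M$ is a martingale. Since $\rho\le N$, we have $E[M(t)^2]\le\int_0^\infty3e^{-u}\,du$, so $M$ converges a.s. and in $L^2$. The integral of $e^{-u}(\rho-Y)^+$ converges a.s. and in $L^1$ by assumption. The integral of $e^{-u}(\rho-Y)^-$ is increasing, and it is bounded in $L^1$ because $Y\ge0$, so it also converges in both senses. Taking conditional expectations gives (2.2). □

We call $\hat Y$ the *weight* of the family. Its limiting share of the population is $\hat Y/W$. By Lemma 2.1, the lemma applies to $D_v$ from the birth of $v$ onward. Hence the limits

$$\zeta_v=\lim_{t\to\infty}e^{-t}D_v(t),\qquad Z_v=\lim_{n\to\infty}\frac{D_n(v)}n=\frac{\zeta_v}{W} \tag{2.3}$$

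exist almost surely.

**3. Walks of odd length.** In this section we prove Theorem 1.1. We assume that $L$ is odd and set $q=E[3^{-L}]>0$. Constants depend only on the law of $L$, and $C$ may change from line to line. The words parent, child and descendant always refer to the rooted tree.

For $v\ne1$, let $s_v\le\infty$ be the time at which $v$ gets its first child, and so joins the core. The *subtree of $v$* consists of $v$ and its descendants. Let $Y_v(t)$ be the number of descendants of $v$ at odd distance from $v$. Let $U_v(t)$ be the number at even positive distance. The first lemma is our substitute for the Beta$(1,k-1)$ share.

LEMMA 3.1. *There is a $c_1>0$ such that, for $v\ne1$, on $\{s_v<\infty\}$ the weight $\hat Y_v$ exists and $E[\hat Y_v\mid\mathcal F_{s_v}]\ge c_1e^{-s_v}$.*

PROOF. The process $Y_v$ jumps when a walk ends in the subtree of $v$ at even distance from $v$. Such a walk started at odd distance from $v$. If it started outside the subtree, then it stepped from the parent of $v$ to $v$. By Lemma 2.1, the jump rate satisfies $\rho\le Y_v+\lambda$, so $\hat Y_v$ exists.

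Conversely, a walk launched by a vertex counted by $Y_v$ makes $Y_v$ jump unless it steps from $v$ to the parent of $v$. Therefore $\rho\ge Y_v-\lambda$. After time $s_v$ we have $D_v\ge2$, so each step of the walk is of this kind with conditional probability at most $1/2$. Therefore $\rho\ge qY_v$ as well.

Let $b(j)=\max\{qj,j-\lambda\}$ and $\phi(j)=\prod_{i=1}^{j-1}(1+1/b(i))$. Then $b(j)(\phi(j+1)-\phi(j))=\phi(j)$. It follows that $e^{-t}\phi(Y_v(t))$ is a submartingale for $t\ge s_v$, with initial value $e^{-s_v}$. Since $1/b(i)\le1/i+\lambda/(qi^2)$,

$$\phi(j)\le\prod_{i=1}^{j-1}\Big(1+\frac1i\Big)\Big(1+\frac{\lambda}{qi^2}\Big)\le je^{2\lambda/q}.$$

Letting $t\to\infty$ and using the $L^1$ convergence in Lemma 2.2 gives the result with $c_1=e^{-2\lambda/q}$. □

LEMMA 3.2. *Let $v\ne1$, let $s$ be a stopping time, and let $C_1=(1+\lambda)/c_1$. On the event that $s<\infty$, $v$ is present at time $s$, and $U_v(s)=0$, we have*

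$$E\Big[\sum_{w\text{ child of }v}e^{-s_w}\,\Big|\,\mathcal F_s\Big]\le C_1e^{-s},$$

*where the sum is over all children that $v$ ever has.*

PROOF. A walk that makes $U_v$ jump ends at odd distance from $v$, so it starts at even distance from $v$. It therefore starts at $v$, or starts at a vertex counted by $U_v$, or enters the subtree from the parent of $v$. The jump rate is thus at most $U_v+1+\lambda$, and (2.2) gives

$$E[\hat U_v\mid\mathcal F_s]\le(1+\lambda)e^{-s}.$$

Now $U_v=\sum_wY_w$, where $w$ runs over the children of $v$. Hence $\sum_w\hat Y_w\le\hat U_v$, where $\hat Y_w=0$ if $s_w=\infty$. Each of these $w$ has $s_w>s$, and whether $w$ is a child of $v$ is known at time $s_w$. Applying Lemma 3.1 to each $w$ completes the proof. □

We can now show that every new core vertex has a fair chance to become a hub.

LEMMA 3.3. *There is a $c_2>0$ such that, for $v\ne1$, on $\{s_v<\infty\}$ we have $E[\zeta_v\mid\mathcal F_{s_v}]\ge c_2e^{-s_v}$.*

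PROOF. Let $J(t)$ be the number of children of $v$ that are not leaves. A walk launched by one of the other $D_v-1-J$ children ends at $v$, unless it steps from $v$ to its parent or to one of these $J$ children. By Lemma 2.1, $D_v$ jumps at rate at least $D_v-(1+\lambda)(1+J)$.

If $s$ is a stopping time with $U_v(s)=0$, then $\int_s^\infty e^{-u}J(u)\,du=\sum_we^{-s_w}$, summed over the children of $v$. So (2.2) and Lemma 3.2 give

$$E[\zeta_v\mid\mathcal F_s]\ge e^{-s}\big(D_v(s)-(1+\lambda)(1+C_1)\big). \tag{3.1}$$

Fix an integer $d\ge(1+\lambda)(1+C_1)+1$. Let $\tau$ be the first time after $s_v$ at which $D_v=d$ or $U_v=1$. Between times $s_v$ and $\tau$, the subtree of $v$ is a star with at least one leaf. As in the last two proofs, $D_v$ then jumps at rate at least $q$, and $U_v$ jumps at rate at most $1+\lambda$.

Put $\theta=q/(q+\lambda+2)$, so that $q(1/\theta-1)=\lambda+2$. It follows that

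$$e^{-t}\,\theta^{\,d-D_v(t)}\,\mathbb 1_{\{U_v(t)=0\}},\qquad t\ge s_v,$$

stopped at $\tau$, is a bounded submartingale. Therefore

$$E\big[e^{-\tau}\mathbb 1_{\{\tau<\infty,\,U_v(\tau)=0\}}\mid\mathcal F_{s_v}\big]\ge\theta^{d-2}e^{-s_v}.$$

On the event in the indicator we have $D_v(\tau)=d$, so $E[\zeta_v\mid\mathcal F_\tau]\ge e^{-\tau}$ by (3.1). The lemma follows with $c_2=\theta^{d-2}$. □

Next we bound the weight that can escape from the families that already exist at a given time. Fix $t\ge0$, and let $S$ be the core at time $t$. This is a subtree that contains the root. For $u\ge t$, let $A(u)$ be the number of vertices at distance $2,4,6,\ldots$ from $S$. Let $B(u)$ be the number at distance $3,5,7,\ldots$ from $S$. Note that $A(t)=B(t)=0$.

LEMMA 3.4. *The weights $\hat A$ and $\hat B$ exist. There is a constant $C_2$ such that, for all $t\ge0$,*

$$E[\hat A+\hat B]\le C_2e^{-t}E[K(t)]\qquad\text{and}\qquad E\Big[\sum_{v\notin S}e^{-s_v}\Big]\le C_2e^{-t}E[K(t)].$$

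PROOF. Let $\mathcal O$ and $\mathcal E$ be the sets of all vertices outside $S$, present or future, at odd and even distance from $S$, respectively. Every such vertex $v$ has $s_v>t$, and the set to which it belongs is known at time $s_v$.

The process $A$ jumps when a walk ends in $\mathcal O$. A step along an edge that is not inside $S$ changes the distance to $S$ by one. So the walk either starts at even distance from $S$, or uses one of the $K(t)-1$ edges inside $S$. The jump rate at time $u$ is therefore at most $A(u)+(1+2\lambda)K(t)$, and Lemma 2.2 gives

$$E[\hat A]\le(1+2\lambda)e^{-t}E[K(t)]. \tag{3.2}$$

The children of the vertices of $\mathcal O$ are counted by $A$, so $\sum_{v\in\mathcal O}\zeta_v\le\hat A$. By Lemma 3.3,

$$c_2E\Big[\sum_{v\in\mathcal O}e^{-s_v}\Big]\le E[\hat A]. \tag{3.3}$$

The process $B$ jumps when a walk ends in $\mathcal E$. The endpoint then lies in the subtree of some nonleaf $w$ at distance 1 from $S$. Either the walk steps from $S$ to $w$, or it stays in the subtree of $w$ throughout. In the second case it starts at $w$ or at a vertex counted by $B$.

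If $J(u)$ denotes the number of nonleaves at distance 1 from $S$ at time $u$, the jump rate of $B$ is therefore at most $B(u)+(1+\lambda)J(u)$. Since $\int_t^\infty e^{-u}J(u)\,du\le\sum_{v\in\mathcal O}e^{-s_v}$, Lemma 2.2 and (3.3) show that $\hat B$ exists and

$$E[\hat B]\le(1+\lambda)c_2^{-1}E[\hat A]. \tag{3.4}$$

Finally, $\sum_{v\in\mathcal E}\zeta_v\le\hat B$, so Lemma 3.3 gives $c_2E[\sum_{v\in\mathcal E}e^{-s_v}]\le E[\hat B]$. Combining this with (3.2)–(3.4) proves the lemma. □

The last lemma supplies the lower bound on the size of the core.

LEMMA 3.5. *Almost surely, $\inf_{t\ge0}e^{-qt/16}K(t)>0$.*

PROOF. Call a vertex *bare* if it has degree 2 and no neighboring leaf. Let $\Psi$ be $K$ minus half the number of bare vertices, so $K/2\le\Psi\le K$. A birth at a leaf increases $K$ by one and creates at most one bare vertex. A birth at a bare vertex removes one bare vertex. Other births do not change $\Psi$. Thus $\Psi$ never decreases, and it increases by at least $1/2$ whenever a walk ends at a leaf or at a bare vertex.

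Call a core vertex *good* in either of the following cases:

- it has a neighboring leaf and at most two neighbors in the core;
- it is bare and has a bare neighbor.

A walk from a good vertex ends at a leaf or at a bare vertex with probability at least $q$. Indeed, in the first case it can go to a leaf each time it leaves its starting point, and in the second case it can go back and forth along one edge.

Let $G$ be the number of good vertices. In any finite tree, there are no more vertices of degree at least 3 than vertices of degree at most 1. Applying this to the core shows that at most $G$ core vertices have three or more core neighbors. Hence at most $2G$ core vertices are not bare. A bare vertex that is not good has a child that is in the core and is not bare, so there are at most $2G$ such vertices. Altogether, $K\le4G$.

Since $\Psi\ge1/2$, the drift of $1/\Psi$ is at most

$$-\frac{qK}4\cdot\frac{1/2}{\Psi(\Psi+1/2)}\le-\frac q{16\Psi}.$$

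So $e^{qt/16}/\Psi(t)$ is a nonnegative supermartingale, and it is almost surely bounded. □

PROOF OF THEOREM 1.1. Let $H(t)=\int_t^\infty e^{-u}E[K(u)]\,du$. Splitting the core at time $u$ into $S$ and the vertices that join later, and using Lemma 3.4, we get

$$H(t)=e^{-t}E[K(t)]+E\Big[\sum_{v\notin S}e^{-s_v}\Big]\le(1+C_2)e^{-t}E[K(t)].$$

In particular $H(0)<\infty$, and the right-hand side equals $-(1+C_2)H'(t)$. With $2\delta=1/(1+C_2)$, it follows that

$$e^{-t}E[K(t)]\le H(t)\le H(0)e^{-2\delta t}. \tag{3.5}$$

By Markov's inequality, $P(K(j+1)>e^{(1-\delta)j})\le Ce^{-\delta j}$ for integers $j$. Since $K$ is nondecreasing, the Borel–Cantelli lemma shows that $K(t)\le e^{(1-\delta)t}$ for all large $t$. Together with Lemma 3.5 and (2.1), this proves (i).

The limits in (ii) exist by (2.3). At a time $u\ge t$, each vertex other than the root is a child of a vertex of $S$, or is counted by $A(u)$, or is counted by $B(u)$. These possibilities are mutually exclusive. Multiplying by $e^{-u}$ and letting $u\to\infty$ gives

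$$W=\sum_{v\in S}\zeta_v+\hat A+\hat B.$$

As $t\to\infty$, we have $E[\hat A+\hat B]\to0$ by Lemma 3.4 and (3.5). The set $S$ increases to the set of all vertices that ever join the core, and $\zeta_v=0$ for the other vertices. Hence $\sum_v\zeta_v=W$, which means that $\sum_vZ_v=1$.

It remains to show that there are infinitely many hubs. By Lemma 2.1, $e^{-2t}D_v(t)(D_v(t)+1)$ is a supermartingale for $t\ge s_v$, so $E[\zeta_v^2\mid\mathcal F_{s_v}]\le6e^{-2s_v}$. Lemma 3.3 and the Cauchy–Schwarz inequality then give

$$P(\zeta_v>0\mid\mathcal F_{s_v})\ge c_2^2/6.$$

Let $\tau_j$ be the $j$th jump time of $K$. These times are finite by Lemma 3.5, and they tend to infinity. Let $G_i$ be the event that every vertex that joins the core at or after time $\tau_i$ has $\zeta_v=0$. For $j\ge i$, we have $P(G_i\mid\mathcal F_{\tau_j})\le1-c_2^2/6$. By Lévy's 0–1 law, $P(G_i)=0$ for every $i$, which completes the proof. □

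**4. Walks that can have even length.** In this section we assume that $p>0$ and prove Theorem 1.2. The first step is to show that families are founded at a rate proportional to the population size.

LEMMA 4.1. *Let $\gamma=p+2\lambda$. Then $\liminf_{t\to\infty}K(t)/N(t)\ge p/(1+\gamma)$ a.s.*

PROOF. A walk of even length that starts at a leaf and uses no edge of the core ends at a leaf, and so increases $K$. By Lemma 2.1, the jump rate of $K$ satisfies

$$\rho\ge p(N-K)-2\lambda K=pN-\gamma K.$$

Therefore

$$e^{\gamma t}K(t)\ge p\int_0^te^{\gamma u}N(u)\,du+M(t),\qquad M(t)=\int_0^te^{\gamma u}\big(dK(u)-\rho(u)\,du\big).$$

The martingale $M$ satisfies $E[M(t)^2]\le3e^{(2\gamma+1)t}$. Doob's inequality and the Borel–Cantelli lemma give $M(t)=o(e^{(\gamma+1)t})$ a.s. By (2.1), it follows that $\liminf e^{-t}K(t)\ge pW/(1+\gamma)$. □

A vertex that grows quickly has many neighboring leaves, and these leaves send walks of even length back to it. We use this to bound its growth rate.

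LEMMA 4.2. *Let $\beta=\frac18E[2^{-L}\mathbb 1_{\{L\text{ even}\}}]$. There is a constant $C$ such that $E[\sum_vD_v(t)^2]\le Ce^{(2-\beta)t}$ for all $t\ge0$.*

PROOF. Let $\Lambda_v$ be the number of leaves adjacent to $v$, and let $x=\Lambda_v/D_v$. We first check that

$$(1-\beta)f(v)+2\beta x\le1-\beta/2. \tag{4.1}$$

If $x<1/4$, this follows from $f\le1$. Suppose $x\ge1/4$. Then $v$ is not a leaf, since the tree has at least three vertices. A walk from $v$ ends at $v$ with probability at least $E[x^{L/2}\mathbb 1_{\{L\text{ even}\}}]\ge8\beta$. Hence $f(v)\le1-8\beta(1-1/D_v)\le1-4\beta$, and (4.1) again holds.

Let $V_v=D_v-\beta\Lambda_v$, so that $D_v/2\le V_v\le D_v$. This quantity increases by $1-\beta$ at rate $D_vf(v)$. It increases by $\beta$ when a neighboring leaf gets a child, which by Lemma 2.1 happens at rate at most $xD_v$. By (4.1), the drift of $V_v$ is at most

$$D_v\big((1-\beta)f(v)+\beta x\big)\le V_v-\beta D_v/2\le(1-\beta/2)V_v.$$

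The jumps have size at most 1 and total rate at most $2D_v$. So the drift of $V_v^2$ is at most $(2-\beta)V_v^2+2D_v$.

New vertices arrive at rate $N$, and each has $V_v=1$. Thus $Q(t)=E[\sum_vV_v(t)^2]$ satisfies

$$Q'(t)\le(2-\beta)Q(t)+5E[N(t)]=(2-\beta)Q(t)+15e^t.$$

Since $2-\beta>1$, the result follows. □

PROOF OF THEOREM 1.2. The first statement is Lemma 4.1. By Lemma 4.2 and Markov's inequality,

$$P\Big(\max_vD_v(j+1)>e^{(1-\beta/4)j}\Big)\le Ce^{-\beta j/2}.$$

The maximum degree is nondecreasing, so the second statement follows from the Borel–Cantelli lemma and (2.1). □

**5. The power law.** In this section we prove Theorem 1.3. We work in discrete time, and $C$ denotes an absolute constant. On the tree $T_m$, define

$$\langle\phi_1,\phi_2\rangle=\sum_vD_v\phi_1(v)\phi_2(v),$$

and write $\|\cdot\|$ for the corresponding norm. The matrix $\mathsf P$ is self-adjoint for this inner product, with spectrum in $[-1,1]$. Let

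$$\psi(x)=E[x^L],\qquad h(v)=\frac1{D_v}-\frac12,\qquad g=\psi(\mathsf P)h=f-\frac12.$$

By Lemma 2.1, $\pi_m(v)=D_vf(v)/m$. So preferential attachment corresponds to $g=0$, and our aim is to show that $\|g\|^2$ is small compared with $m$. We write $g_m$ when the time needs to be shown.

LEMMA 5.1. *Let $\eta(v,w)=|g(w)-\mathsf Pg(v)|$ for neighbors $v$ and $w$. Then*

$$\langle h,g\rangle\ge\|g\|^2\qquad\text{and}\qquad\sum_v\sum_{w\sim v}\eta(v,w)^2\le\frac{\kappa m}2.$$

PROOF. The first inequality follows from the spectral theorem, because $0\le\psi\le1$ on $[-1,1]$. The double sum equals

$$\|g\|^2-\|\mathsf Pg\|^2=\langle h,\psi(\mathsf P)^2(I-\mathsf P^2)h\rangle.$$

For $y\in[0,1]$ we have $y^j(1-y)\le1/(j+1)$. Therefore $\psi(x)^2(1-x^2)\le E[x^{2L}(1-x^2)]\le\kappa$ on $[-1,1]$. Finally, $\|h\|^2\le m/2$ because $|h|\le1/2$. □

Give the vertices signs $\pm1$, so that the root is positive and neighbors have opposite signs. For an edge $e$, let $e^+$ and $e^-$ be its positive and negative endpoints. Let $\sigma(e)$ be the sign of the endpoint that is the child, and let

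$$\nabla g(e)=g(e^+)-g(e^-)=f(e^+)-f(e^-).$$

For a set $F$ of edges, let $a_F$ be the average of $\sigma$ over $F$.

LEMMA 5.2. *Suppose the edges of $T_m$ are partitioned into connected sets $F$. Then*

$$\sum_Fa_F\sum_{e\in F}\nabla g(e)\ge2\|g\|^2-1-\Big(\kappa m\sum_F|F|^3\Big)^{1/2}.$$

PROOF. The product $\sigma(e)\nabla g(e)$ is the value of $g$ at the child minus its value at the parent. Summing over edges, and using Lemma 5.1 and $|g|\le1/2$, we get

$$\sum_e\sigma(e)\nabla g(e)=\sum_v(2-D_v)g(v)-2g(1)=2\langle h,g\rangle-2g(1)\ge2\|g\|^2-1. \tag{5.1}$$

The left-hand side in the lemma is obtained from the left-hand side of (5.1) by replacing each $\nabla g(e)$ with the average of $\nabla g$ over the set $F$ that contains $e$. It remains to bound the effect of this replacement.

If $e=\{v,w\}$ and $e'=\{v,w'\}$, then

$$|\nabla g(e)-\nabla g(e')|=|g(w)-g(w')|\le\eta(v,w)+\eta(v,w').$$

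Let $\eta_F$ be the sum of $\eta(v,w)$ over the $2|F|$ ordered pairs with $\{v,w\}\in F$. Any two edges of $F$ are the first and last edges of a path in $F$. Applying the last inequality along this path uses each ordered pair at most once, so the oscillation of $\nabla g$ on $F$ is at most $\eta_F$.

The replacement therefore changes the sum by at most $\sum_F|F|\eta_F$. By the Cauchy–Schwarz inequality and Lemma 5.1, this is at most $(\sum_F2|F|^3)^{1/2}(\kappa m/2)^{1/2}$. □

LEMMA 5.3. *Let $m_0=\lceil\kappa^{1/7}n\rceil$. Then*

$$\limsup_{n\to\infty}\frac1n\sum_{m=m_0}^{n-1}\frac{E\|g_m\|^2}m\le C\kappa^{1/7}\big(1+\log(1/\kappa)\big).$$

PROOF. Let each of the $m_0-1$ edges of $T_{m_0}$ found a family. When a later vertex is attached to $v$, choose one of the existing edges at $v$ uniformly at random, and put the new edge in its family. Families are then connected. At time $m$, for each edge $e$ and each endpoint $v$ of $e$, the probability that the new vertex is attached to $v$ and that $e$ is chosen equals $f(v)/m\le1/m$.

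In particular, a family $F$ grows with probability at most $2|F|/m$. So the mean of $|F|(|F|+1)(|F|+2)$ is multiplied at that step by at most $1+6/m\le(1+1/m)^6$. Consequently, at time $m$,

$$E\sum_F|F|^3\le6m_0(m/m_0)^6. \tag{5.2}$$

Let $\Phi_m=\sum_F|F|a_F^2$ at time $m$, so that $\Phi_{m_0}=m_0-1$. If an edge of sign $\sigma$ joins a family of size $j$ and average $a$, then $\Phi$ changes by

$$\frac{(ja+\sigma)^2}{j+1}-ja^2=\frac{2ja\sigma+1-ja^2}{j+1}\le2a\sigma+\frac3j.$$

A new edge attached at $e^+$ has sign $-1$, and one attached at $e^-$ has sign $+1$. Hence, given the tree and the families at time $m$, the mean of $\Phi_{m+1}-\Phi_m$ is at most

$$\frac1m\Big[-2\sum_Fa_F\sum_{e\in F}\nabla g(e)+6(m_0-1)\Big]\le\frac1m\Big[-4\|g_m\|^2+6m_0+2\Big(\kappa m\sum_F|F|^3\Big)^{1/2}\Big],$$

where we used Lemma 5.2.

For $m\le n$ we have $m/m_0\le\kappa^{-1/7}$. By (5.2) and Jensen's inequality,

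$$\frac1mE\Big(\kappa m\sum_F|F|^3\Big)^{1/2}\le\big(6\kappa(m/m_0)^5\big)^{1/2}\le\sqrt6\,\kappa^{1/7}.$$

Summing over $m$ and using $\Phi_n\ge0$, we obtain

$$4\sum_{m=m_0}^{n-1}\frac{E\|g_m\|^2}m\le m_0+6m_0\big(1+\log\kappa^{-1/7}\big)+2\sqrt6\,\kappa^{1/7}n.$$

Dividing by $n$ gives the result. □

PROOF OF THEOREM 1.3. Let

$$\Delta_m'=\sum_v\Big|\pi_m(v)-\frac{D_m(v)}{2m}\Big|=\frac1m\sum_vD_m(v)|g_m(v)|.$$

Then $|\Delta_m-\Delta_m'|\le1/m$ and $\Delta_m'\le1$. The Cauchy–Schwarz inequality gives $(\Delta_m')^2\le2\|g_m\|^2/m$. We use the bound $\Delta_m'\le1$ for $m<m_0$, and Lemma 5.3 with the Cauchy–Schwarz inequality for the other terms. This gives

$$\limsup_{n\to\infty}\frac1n\sum_{m=3}^nE[\Delta_m']\le\kappa^{1/7}+C\kappa^{1/14}\big(1+\log(1/\kappa)\big)^{1/2}\le C\kappa^{1/15}, \tag{5.3}$$

which proves the first statement.

For the second statement, fix $d_0\ge3$, and let $y_m(d)=X_m(d)-m\mu_d$ for $1\le d\le d_0$. The probability that vertex $m+1$ is attached to a vertex of degree $d$ is $dX_m(d)/(2m)$ plus an error. The absolute values of these errors sum over $d$ to at most $\Delta_m'$. Also, (1.1) satisfies

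$$\mu_d=\mathbb 1_{\{d=1\}}+\tfrac12\big((d-1)\mu_{d-1}-d\mu_d\big),$$

where the term $(d-1)\mu_{d-1}$ is zero when $d=1$. It follows that

$$y_{m+1}=B_my_m+\xi_{m+1}+r_m,\qquad(B_my)(d)=\Big(1-\frac d{2m}\Big)y(d)+\frac{d-1}{2m}\,y(d-1).$$

Here $(\xi_m)$ is a martingale difference sequence with $\|\xi_m\|_1\le4$, and $\|r_m\|_1\le2\Delta_m'$.

For $m\ge d_0$, the deterministic matrix $B_m$ is a contraction in the $\ell^1$ norm. Iterate the recursion from $m=d_0$. In each coordinate, the terms that come from the $\xi_m$ are orthogonal and bounded by 4. Therefore

$$E\|y_n\|_1\le E\|y_{d_0}\|_1+4d_0\sqrt n+2\sum_{m=d_0}^{n-1}E[\Delta_m'].$$

The degrees sum to less than $2n$, so $\sum_{d>d_0}X_n(d)\le2n/d_0$. By (5.3),

$$\limsup_{n\to\infty}E\sum_{d\ge1}\Big|\frac{X_n(d)}n-\mu_d\Big|\le C\kappa^{1/15}+\frac2{d_0}+\sum_{d>d_0}\mu_d.$$

Letting $d_0\to\infty$ completes the proof. □
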